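# Cocompact cubulations of mixed manifolds in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tidmore proved that the fundamental group of a mixed 3-manifold is virtually compact special if and only if the manifold is chargeless. We extend this to graphs of groups whose vertex groups are central extensions of groups hyperbolic relative to abelian subgroups. These include high-dimensional graph manifold groups and Croke–Kleiner admissible groups. We also prove that *every* cocompact cubulation of such a group is virtually special. The same then follows for every finitely generated 3-manifold group.

## 1. Introduction

A *cubulation* of a group will mean a proper and cocompact action on a CAT(0) cube complex. It is *virtually special* if some finite-index subgroup acts freely with special quotient, in the sense of Haglund and Wise [HW].

### Previous results

Hyperbolic 3-manifold groups are virtually compact special, by Wise [W] and Agol [Ag]. Hagen and Przytycki [HP] proved that a graph 3-manifold group is virtually cubulated if and only if the manifold is chargeless. In that case they constructed a virtually special cubulation. Tidmore [T] proved the corresponding theorem for mixed 3-manifolds. He used cubulations of cusped hyperbolic 3-manifolds with prescribed cusp slopes, which Cooper and Futer later constructed more directly [CF].

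Oregón-Reyes [R] and Groves–Manning [GM3] proved that a cubulation of a relatively hyperbolic group is virtually special if the induced cubulations of the peripheral subgroups are. This does not settle the case of graph manifold groups, which are the peripheral subgroups of mixed manifold groups. The specialness theorems for graphs of cube complexes in [HuW, Li] assume hyperbolic vertex groups.

To my knowledge, no charge criterion was known outside dimension three. Nor was it known whether all cubulations of graph and mixed 3-manifold groups are virtually special.

### Results

A **block** is a finitely generated group $G_v$ with the following data:

- a central subgroup $Z_v\cong\mathbb Z^k$, $k\ge0$, called the *fibre*;
- a finite nonempty list of proper, finitely generated abelian subgroups $P\supset Z_v$, called the *flats*.

We require that each $P/Z_v$ be infinite, and that the *base* $Q_v=G_v/Z_v$ be hyperbolic relative to the groups $P/Z_v$.

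A **graph of blocks** is a finite connected graph of groups whose vertex groups are blocks, and in which the edge groups at each vertex are distinct members of its list of flats. Some flats may be unused, and the graph may be a single vertex. An edge group counts as one flat, shared by the two ends of the edge. It contains the fibres of both ends, which we call *adjacent*.

A graph of blocks is:

- **irreducible** if adjacent fibres intersect trivially;
- **chargeless** if for every $v$ there is a homomorphism $\varphi_v:G_v\to Z_v\otimes\mathbb Q$ that is the identity on $Z_v$ and kills all fibres adjacent to $Z_v$;
- **framed** if there are homomorphisms $\varphi_v:G_v\to Z_v\otimes\mathbb Q$ that are the identity on $Z_v$, bases $\mathcal B_v$ of $Z_v\otimes\mathbb Q$, and a basis $\mathcal B_P$ of $P\otimes\mathbb Q$ for each flat $P$, with the following property. Whenever $P$ is a flat of $G_v$, we have $\mathcal B_v\subset\pm\mathcal B_P$, and $\varphi_v$ kills the remaining elements of $\mathcal B_P$.

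**Theorem A.** *Let $G$ be the fundamental group of a graph of blocks.*

1. *$G$ is cubulated if and only if the graph of blocks is framed and every base is virtually cubulated.*
2. *Every cubulation of $G$ is virtually special.*
3. *If the graph of blocks is irreducible, the following are equivalent:*
   - *it is chargeless and every base is virtually cubulated;*
   - *$G$ is cubulated;*
   - *$G$ is virtually cubulated;*
   - *$G$ is virtually compact special.*

For 3-manifolds, "chargeless" has its usual meaning, computed in a cover of degree at most two that removes Klein bottles (§7).

**Corollary B.**

1. *Every cubulation of a finitely generated 3-manifold group is virtually special.*
2. *Let $M$ be a compact orientable irreducible 3-manifold whose boundary is empty or incompressible, of any genus. Suppose $M$ has a JSJ torus and is not a Sol manifold. Then $M$ is chargeless if and only if $\pi_1M$ is virtually cubulated, if and only if $\pi_1M$ is virtually compact special.*
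3. *Let $M$ be an irreducible (extended) graph manifold of any dimension in the sense of [FLS], with pieces $N_v\times T^{k_v}$, where $N_v$ is a truncated finite-volume hyperbolic manifold with toric cusps. Then Theorem A(3) applies to $\pi_1M$. In particular, if all $\dim N_v\le3$, then $M$ is chargeless if and only if it is homotopy equivalent to a compact nonpositively curved cube complex, if and only if $\pi_1M$ is virtually compact special.*
4. *An admissible group in the sense of [CK] is virtually compact special if and only if it is chargeless and its hyperbolic bases are virtually cubulated.*

Part (2) contains Tidmore's main theorem, which our proof does not use. Part (1) strengthens its conclusion from the existence of one virtually special cubulation to all cubulations. Part (3) gives linearity and residual finiteness for the cubulated manifolds, a partial answer to a problem in [FLS]. We do not decide which higher-dimensional hyperbolic manifold groups are cubulated; Theorem A shows that the hypothesis on the bases is necessary.

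For a four-dimensional example, let $N$ be a hyperbolic knot exterior with meridian $\mu$ and longitude $\lambda$, and glue two copies of $N\times S^1$. Suppose the second fibre equals $a\mu+b\lambda+cz$ in the first copy, where $z$ is the first fibre and $(a,b)\neq(0,0)$. The charge condition at the first copy is then "$a\ne0$ or $c=0$", and similarly at the second.

The main ingredient in the construction extends the prescribed-slope theorems of [T, CF] beyond Kleinian groups. Consider the set of halfspaces $\{a_j,a_j^*:j\in\mathbb Z\}$ whose only relations are $a_j<a_k$ and $a_k^*<a_j^*$ for $j-k\ge m$. Let $L_m$ be the cubical subdivision of the dual cube complex. The shift $a_j\mapsto a_{j+1}$ gives a cubulation of $\mathbb Z$ on $L_m$. The automorphism $a_j\mapsto a_{-j}^*$ conjugates the shift to its inverse.

**Theorem C.** *Let $Q$ be virtually cubulated and hyperbolic relative to infinite finitely generated abelian subgroups $P_1,\dots,P_s$. Let $\alpha_j:P_j\to\mathbb Z^{d_j}$ be homomorphisms with finite kernel and cokernel. For all large $m$, the group $Q$ has a cubulation in which each $P_j$ preserves a convex subcomplex $(L_m)^{d_j}$ and acts on it by shifts through $\alpha_j$.*

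## 2. Tools

### Cube complexes

We use the combinatorial metric. After subdividing, we assume that actions have no hyperplane inversions and that infinite-order elements have combinatorial axes [Ha2]. Subdivision does not affect virtual specialness [R]. *Separable* means closed in the profinite topology.

Given a cubulation of $G$, a subgroup is *convex* if it acts cocompactly on a convex subcomplex, called a *core*.

**(C1)** Convex subgroups are undistorted. They are closed under finite intersections and commensurability, and a core can be enlarged to contain any given finite set [Ha1], [R, §2]. In a splitting of $G$ with convex edge groups, the vertex groups are convex [F, Proposition 4.1].

**(C2)** Let $P\le G$ be abelian of rank $d$, and suppose no finite-index subgroup of $P$ lies in an abelian subgroup of larger rank. Then $P$ has a core that is a product of $d$ quasi-lines [WW, Theorem 3.6].

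**(C3)** In a virtually special cubulation, double cosets of convex subgroups are separable [R, Theorem A.1]. Conversely, if $G$ is virtually torsion-free and all double cosets of hyperplane stabilizers are separable, then the cubulation is virtually special [HW, Theorem 9.19].

**(C4)** A *pocset* is a poset with an order-reversing involution $*$ such that $a$ and $a^*$ are always incomparable. Suppose its intervals are finite and its pairwise transverse families have bounded size. Then it is the halfspace pocset of a unique CAT(0) cube complex. The vertices are the ultrafilters satisfying the descending chain condition, and the maximal cubes correspond to the maximal pairwise transverse families [Sa].

### Relatively hyperbolic groups

Let $Q$ be finitely generated and hyperbolic relative to finitely many infinite, finitely generated abelian subgroups. Their conjugates are the *peripheral* subgroups. We write $P_Y$ for the stabilizer of a peripheral coset $Y$, and $|g|_c$ for the distance from $1$ to $g$ in the cusped space.

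**(R1)** A subgroup is relatively quasiconvex if and only if it is finitely generated and undistorted. We then call it *quasiconvex*. Such a subgroup $H$ has infinite intersection with only finitely many $H$-conjugacy classes of peripheral subgroups [Hr].

**(R2)** The nearest-point projections $\pi_Y$ are uniformly coarsely Lipschitz, and $\pi_Y(Y')$ is uniformly bounded for $Y'\neq Y$. A quasigeodesic whose endpoints have distant projections passes near both projections [Si, §1]. Up to bounded error, $\pi_Y$ can be computed in any geodesic space with a geometric $Q$-action. A cusped geodesic between points of $Q$ that enters the horoball over $Y$ enters and leaves it near the projections of its endpoints.

We use the following consequence.

> Let $H$ be quasiconvex and $A=gH$. Then $\pi_Y(A)$ is at uniformly bounded Hausdorff distance from an orbit of $gHg^{-1}\cap P_Y$ in $Y$. If $\pi_Y(A)$ has sufficiently large diameter, it lies uniformly close to $A$.

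Indeed, a large projection coarsely equals the coarse intersection of $A$ and $Y$, and there are finitely many $Q$-orbits of nearby pairs $(A,Y)$.

**(R3)** Let $H$ be quasiconvex and $P$ peripheral. If $H\cap P\le P'\le P$ and all elements of $P'\setminus H$ are sufficiently long, then $\langle H,P'\rangle$ is quasiconvex. Each of its parabolic subgroups is conjugate in $\langle H,P'\rangle$ into $H$ or $P'$ [MP, Theorem 1.1].

**(R4)** If $Q$ is virtually cubulated, it is virtually compact special [R, Corollary 1.3], [GM3]. In any cubulation the peripheral subgroups are convex [SW]. Quasiconvex subgroups of such a $Q$ are separable, by [HW], [SW] and [MMP, Theorem 1.7]. Hence every finite product of quasiconvex subgroups and elements is separable [MM, Theorem 1.8].

A *frame* on $Q$ is a conjugation-invariant choice, for each peripheral $P$, of a decomposition of $P\otimes\mathbb Q$ as a direct sum of lines. A subgroup of $P$ is *coordinate* if its rational span is a sum of some of these lines. A subgroup $H\le Q$ is **aligned** if it is quasiconvex and every $H\cap P$ is coordinate.

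**(R5)** Given a frame, choose conjugation-invariantly torsion-free finite-index subgroups $\Lambda_P\le P$ with bases on the frame lines. Write $n\Lambda_P$ for the subgroup of $n$-th powers, and let $K_n$ be generated by all the $n\Lambda_P$. The following hold for all sufficiently divisible $n$.

- (a) $K_n\cap P=n\Lambda_P$, and $Q/K_n$ is hyperbolic [O, GM1]. It is virtually compact special if $Q$ is [E, Theorem 2].
- (b) A given quasiconvex subgroup $H$ has quasiconvex image in $Q/K_n$ [GM2, Proposition 4.5]. The wideness hypothesis there holds because $\bigcap_n(H\cap P)\cdot n\Lambda_P=H\cap P$.
- (c) For each $k\in K_n\setminus\{1\}$ there are a peripheral coset $Y$ and $\lambda\in n\Lambda_{P_Y}$ with
$$|\lambda k|_c<|k|_c\qquad\text{and}\qquad d(\pi_Y(1),\lambda\pi_Y(k))\le b,$$
where $b$ is independent of $n$ and $k$.

Part (c) is [GM2, Lemma 4.1], a form of [AGM, Lemma 4.1], applied to a cusped geodesic from $1$ to $k$ with fixed constants $L_2\gg L_1$. The first alternative of that lemma would give a closed local geodesic in the hyperbolic quotient space, so the second holds.

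The next lemma is a variant of an argument of Hruska and Wise [HrW].

**Lemma 2.1.** *Fix finitely many aligned subgroups and $r\ge0$. There is $r'$ such that every finite family of their left cosets at pairwise distance at most $r$ meets a common ball of radius $r'$.*

*Proof.* For each coset $A$ in the family, take the union of the cusped geodesics joining its points. These sets are uniformly quasiconvex and pairwise close. By the coarse Helly property of hyperbolic spaces, some point $z$ is uniformly close to all of them.

If $z$ has depth below a fixed large threshold, relative quasiconvexity puts it uniformly close to every $A$.

Otherwise $z$ is deep in the horoball over some $Y$, so every $\pi_Y(A)$ is large. By (R2), each $\pi_Y(A)$ lies near $A$ and is Hausdorff close to an affine coordinate subspace of $Y\approx P_Y\otimes\mathbb R$. These subspaces are pairwise uniformly close. Choosing one coordinate at a time gives a point uniformly close to all of them. ∎

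## 3. Prescribing the cusps

Until the proof of Theorem C, assume that $Q$ itself has a cubulation $X$.

Choose cores $Y_P$ for the peripheral subgroups equivariantly, and call them *cusps*. By (R1) and (C1), we can choose them so that every hyperplane whose stabilizer has infinite intersection with $P$ crosses $Y_P$. The stabilizer of $Y_P$ is $P$. In this section $\pi_Y$ is the gate map onto a cusp $Y$.

Call a set of vertices or edges *tame* if it is a finite union of sets $H_1\cdots H_r\xi$, where the $H_i$ are quasiconvex and $\xi$ is a vertex or an edge. Bounded neighbourhoods of tame sets are tame. If $U,V$ are tame, then $\{g:gU\cap V\neq\emptyset\}$ is separable by (R4). This gives:

**(S)** If $U,V$ are disjoint tame sets, some finite-index normal subgroup $Q'$ satisfies $Q'U\cap V=\emptyset$.

A **wall** is a pair $(H,c)$, where $H$ is quasiconvex and $c$ is a mod 2 cocycle on $X$, viewed as a set of edges, that consists of finitely many $H$-orbits. It is the coboundary of a partition of the vertices into two *sides*.

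**Lemma 3.1.** *Let $P$ be peripheral with cusp $Y$, let $\chi:P\to\mathbb Z$ be surjective, and put $N=\ker\chi$. Choose $f:Y^{(0)}\to\mathbb R$ with $f(py)=f(y)+\chi(p)$. There are a wall $(H,c)$ and a number $t$ such that $H\cap P=N$ and $c\cap Y$ is the coboundary in $Y$ of $\{f\ge t\}$.*

*Proof.* **Two barriers.** Extend $f$ to $X^{(0)}$ as $f\circ\pi_Y$. Call a hyperplane *tangent* if it does not cross $Y$ but its carrier meets $Y$. There are finitely many $P$-orbits of tangent hyperplanes. Each has finite stabilizer in $P$, so its carrier meets $Y$ in a finite set. That set is the gate image of the carrier. Choose $D\geq 1$ bounding the variation of $f$ on every edge and on every tangent carrier, and put $t=10D$.

For $\epsilon=\pm$, define:

- $E_\epsilon$, the set of edges of $Y$ joining $\{f<\epsilon t\}$ to $\{f\ge\epsilon t\}$;
- $F_\epsilon$, the set of tangent hyperplanes whose carrier contains a vertex $y\in Y$ with $|f(y)-\epsilon t|\le D$;
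- $\beta_\epsilon$, the union of $E_\epsilon$ with the edges dual to members of $F_\epsilon$.

The set $\beta_\epsilon$ is tame and $N$-invariant, and $|f-\epsilon t|\le2D$ on it. By (S) and (R4), there is a finite-index normal subgroup $Q'$ such that $Q_1=Q'N$ satisfies:

1. $Q_1\beta_+$ and $Q_1\beta_-$ are at distance greater than $2$;
2. no hyperplane of $Q_1F_\pm$ crosses $Y$;
3. $gY\cap Y=\emptyset$ for $g\in Q_1\setminus P$;
4. $\chi(P\cap Q_1)=M\mathbb Z$ with $M>4t$.

For (3) we avoid finitely many double cosets $PaP$, and for (4) finitely many cosets of $N$.

**Rooms.** Delete the edges dual to $Q_1F_\pm$. The remaining components, called *chambers*, are convex. Let $C$ be the chamber containing $Y$.

Every edge of $C$ joining $\{f<\epsilon t\}$ to $\{f\ge\epsilon t\}$ belongs to $E_\epsilon$. Indeed, if an endpoint $x$ lay outside $Y$, the first hyperplane on a geodesic from $\pi_Y(x)$ to $x$ would belong to $F_\epsilon$ and separate $x$ from $Y$.

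Thus each $gE_\epsilon$, $g\in Q_1$, divides the chamber $gC$ into two sides. Say that two vertices lie in the same *room* if they lie in the same chamber and on the same side of each of its divisions. The group $Q_1$ permutes the rooms. By (3) and (4), the rooms meet $Y$ in the slabs between consecutive levels of $\pm t+M\mathbb Z$.

Let $U$ be the room with $U\cap Y=\{-t\le f<t\}$, and let $H$ be its stabilizer in $Q_1$. Then $H$ has finitely many orbits on $U$, and $H\cap P=N$.

The coboundary of $U$ lies in $Q_1\beta_+\sqcup Q_1\beta_-$. Let $c$ be its part in $Q_1\beta_+$. By (1), no square meets both parts, so $c$ is a cocycle. Also $c\cap Y=E_+$.

**Quasiconvexity.** A geodesic between two vertices of $U$ lies in $C$. Suppose it leaves $U$ at a vertex $u$. It does so through some $gE_\epsilon$, which it must cross again. Let $u'$ be the vertex just after the last such crossing.

The vertices $u,u'$ lie in the same slab of $gY$, so $u'\in U$. This slab is cocompact under $gNg^{-1}$, which is undistorted and contained in $H$. So $u$ and $u'$ are joined in $U$ by a chain of $O(d(u,u'))$ uniformly bounded steps. Replacing all excursions in this way shows that $H$ is finitely generated and undistorted. ∎

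Next we enlarge the group of a wall at unwanted cusps, as in [MMP], and transfer the cocycle.

**Lemma 3.2.** *Let $(H,c)$ be a wall. Let $\mathcal Y$ be the set of cusps that contain an edge of $c$ or whose stabilizer has infinite intersection with $H$. Optionally, distinguish a cusp $Y_0\in\mathcal Y$ such that $H$ contains the torsion subgroup of its stabilizer $P_0$. Let $Y_1,\dots,Y_r$ represent the other $H$-orbits in $\mathcal Y$, with stabilizers $P_1,\dots,P_r$.*

*For every finite-index normal subgroup $Q'$ there is a quasiconvex subgroup $H^+\le HQ'$, generated by $H$ and finite-index subgroups of $P_1,\dots,P_r$, such that the wall*
$$(H^+,c^+),\qquad c^+=\sum_{g\in H^+/H}gc\pmod 2,$$
*satisfies:*

- *(a) for every cusp $Y\notin H^+Y_0$, either $H^+\cap P_Y$ has finite index in $P_Y$, or it is finite and $Y$ contains no edge of $c^+$;*
- *(b) $H^+\cap P_0=H\cap P_0$ and $c^+\cap Y_0=c\cap Y_0$.*

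*If no cusp is distinguished, (a) holds for all cusps.*

*Proof.* There are finitely many $H$-orbits in $\mathcal Y$ by (R1) and local finiteness. By (R4), shrink $Q'$ so that $Y_i\notin HQ'Y_0$ for $i\ge1$.

Apply (R3) successively, adjoining $n_iP_i\le Q'$ for sufficiently divisible $n_i$. The resulting group $H^+$ is quasiconvex. Each of its infinite parabolic subgroups is conjugate in $H^+$ into $H$ or into some $P_i$ with $i\geq1$. The sum defining $c^+$ is locally finite, so $(H^+,c^+)$ is a wall. A cusp outside $H^+\mathcal Y$ has finite stabilizer in $H^+$ and contains no edge of $c^+$. This proves (a).

For (b), our choice of $Q'$ gives $H^+Y_0\cap\mathcal Y=HY_0$. If $H^+\cap P_0$ is finite, it lies in $H$ by assumption. If it is infinite, some $g\in H^+$ conjugates it into $H$. Then $gY_0\in HY_0$, so $g\in HP_0$. Since $P_0$ is abelian, $H^+\cap P_0\le H$.

Finally, suppose $g\in H^+$ and $gc$ has an edge in $Y_0$. Then $g^{-1}Y_0\in HY_0$, so $g\in(H^+\cap P_0)H=H$. ∎

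For each representative $P$ of a conjugacy class of peripheral subgroups, fix surjections $\chi_1,\dots,\chi_d:P\to\mathbb Z$ forming a basis of $\operatorname{Hom}(P,\mathbb Q)$. They define a frame. Let $f_1,\dots,f_d$ be corresponding functions as in Lemma 3.1, extended to $X^{(0)}$ by the gate map.

**Lemma 3.3.** *There is a finite collection of walls, consisting of one wall $W_{P,i}$ for each pair $(P,i)$ and some auxiliary walls, with the following properties.*

- *(W1) Let $(H,c)$ be one of these walls and $Y$ a cusp. If the wall is $W_{P,i}$, assume $Y\notin HY_P$. Then either $H\cap P_Y$ has finite index in $P_Y$, or it is finite and $Y$ contains no edge of $c$.*
- *(W2) For $W_{P,i}=(H,c)$ we have $H\cap P=\ker\chi_i$. For some constant $D$, one side $A$ satisfies $\{f_i\ge D\}\subset A\subset\{f_i\ge-D\}$ in all of $X$.*
- *(W3) If $g$ has infinite order and $x$ is a vertex, the number of translates of the walls separating $x$ from $g^nx$ tends to infinity.*

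*In particular, the groups of all these walls are aligned.*

*Proof.* Obtain $W_{P,i}$ from Lemmas 3.1 and 3.2, with $Y_0=Y_P$. By (R2), $f_i$ is bounded on its cocycle $c$. If $|f_i(x)|$ is large, a geodesic from $x$ to $\pi_{Y_P}(x)$ has constant gate and so avoids $c$. Thus $x$ lies on the same side as its gate. This proves (W2).

For (W3), let $\gamma$ be an axis of $g$. We may assume $x\in\gamma$. It suffices to find one wall separating $g^{-n}x$ from $g^nx$ for all large $n$. Its $\langle g\rangle$-translates are then distinct, and $n-O(1)$ of them separate $x$ from $g^nx$.

Choose an integer $R$ such that, for two vertices of $Y_P$ at distance at least $R$, some $f_i$ differs by more than $2D+2$.

*Case 1: some $\pi_Y(\gamma)$ has diameter at least $R$.* After translating, $Y=Y_P$. The projection of $\gamma$ is a geodesic, traversed with pauses.

If it is finite, the gates of $g^{\pm n}x$ are eventually its two endpoints. By (W2), a $P$-translate of some $W_{P,i}$ then works. If it is infinite, (R2) shows that a power of $g$ lies in $P$. Some $\chi_i$ is nonzero on this power, and $W_{P,i}$ works.

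*Case 2: every $\pi_Y(\gamma)$ has diameter less than $R$.* By Dilworth's theorem, a segment $\sigma\subset\gamma$ of length $(2R+3)\dim X$ crosses $2R+3$ pairwise disjoint hyperplanes. Let $h_-,h,h_+$ be the first, middle and last. No cusp is crossed by both $h$ and one of $h_\pm$, since the $R$ hyperplanes between them would also cross it.

There are finitely many $Q$-orbits of such configurations $(\sigma,h_-,h,h_+)$. We construct one auxiliary wall for each.

Let $H=\operatorname{Stab}(h)$, and let $c$ be the set of edges dual to $h$. Let $\Sigma$ be the union of the carrier of $h$ and the cusps crossed by $h$. It is connected and tame, and contains no edge dual to $h_\pm$. By (S), choose $Q'$ so that $Q'\Sigma$ contains no such edge, and $Q'c$ contains only one edge of $\sigma$.

Apply Lemma 3.2 with no distinguished cusp. Each generator of $H^+$ preserves $\Sigma$ or a cusp in $\Sigma$, so $H^+\Sigma$ is connected. It therefore lies between $h_-$ and $h_+$, and so does $c^+$. Moreover $c^+$ contains exactly one edge of $\sigma$. Hence every geodesic containing $\sigma$ crosses $c^+$ exactly once.

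Property (W1) is Lemma 3.2(a). ∎

### Proof of Theorem C

**Step 1: these walls give a cubulation.** Take all translates of the walls, with the translates of $(H,c)$ indexed by $Q/H$. We may repeat each orbit finitely many times. Ordered by strict inclusion, their sides form a pocset with finite intervals.

Enlarge each $c$ to a connected $H$-cocompact subgraph. If the subgraphs of two walls are disjoint, each lies on one side of the other wall. The intersection of the two opposite sides then has empty coboundary, so it is empty and the walls are nested. Thus transverse walls have uniformly close cocycles.

By Lemma 2.1, there are finitely many orbits of pairwise transverse families, and each family is finite. By (C4), $Q$ acts cocompactly on the dual complex. Vertices of $X$ define vertices of the dual, so by (W3) no infinite-order element fixes a vertex. As $Q$ is virtually torsion-free, the action is proper.

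The same argument applies to any weaker $Q$-invariant pocset order for which transverse walls are still uniformly close.

**Step 2: we may assume that $Q$ is cubulated.** Suppose a finite-index subgroup $Q^0$ has a cubulation $X$. Choose a frame on $Q$, and apply Lemma 3.3 to $Q^0$ with the induced frame. Pull the sides back under a $Q^0$-equivariant map $Q\to X^{(0)}$, discarding trivial partitions.

Step 1 applies to the $Q$-translates of these partitions, with the Cayley graph of $Q$ in place of $X$. Indeed, their groups are aligned in $Q$, and every element of $Q$ has a power in $Q^0$. So $Q$ is cubulated.

**Step 3: standardizing the order.** Write the homomorphism prescribed on $P$ as $\alpha=(r_1\chi_1,\dots,r_d\chi_d)$, with $\chi_i$ surjective and $r_i\geq1$. Apply Lemma 3.3 to $Q$, and use $r_i$ copies of the orbit of $W_{P,i}$.

Call the $P$-translates of these copies the *$i$-th family at $Y_P$*. By (W2), their positive sides can be enumerated as $a_j$, $j\in\mathbb Z$, so that
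$$p\,a_j=a_{j+r_i\chi_i(p)},\qquad \{f_i\ge j/r_i+D'\}\subset a_j\subset\{f_i\ge j/r_i-D'\} \tag{1}$$
for a constant $D'$. Translating defines families at all cusps.

Let $m$ be large. If $j-k\ge m$, then $a_j\subsetneq a_k$ by (1). Also no other cusp contains edges of both cocycles, because other cusps have uniformly bounded projection to $Y_P$. So these two walls share no other family.

Now declare $a<b$ if $a\subsetneq b$, *except* when the two walls lie in a common family with indices differing by less than $m$.

To check transitivity, suppose $a<b<c$ and that the walls of $a$ and $c$ lie in the $i$-th family at $Y_P$. After taking complements if necessary, $a=a_j$ and $c=a_l$. By (W1), a wall outside the families at $Y_P$ either is fixed by a finite-index subgroup of $P$ or has all of $Y_P$ on one side. Neither is possible for $b$, which is sandwiched between $a_j$ and $a_l$. By (1), it follows that $b=a_k$ in the same family. Then $j-k\geq m$ and $k-l\geq m$, so $j-l\ge2m$. Hence $a<c$.

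The newly transverse walls are uniformly close. By Step 1, the dual complex $B$ is a cubulation of $Q$. Walls in different families at $Y_P$ are transverse, by (1). So the $d$ families form the pocset of the unsubdivided complex $(L_m)^d$, with $P$ acting through $\alpha$.

**Step 4: the convex subcomplex.** Let $E\subset B$ be a $P$-invariant, $P$-cocompact CAT(0) flat [BH, II.7]. The hyperplanes that cut $E$ transversally are those for which a $P$-orbit goes arbitrarily deep into both sides. By (W1) and (1), these are exactly the members of the $d$ families.

Intersect all hyperplanes containing $E$. For each hyperplane disjoint from $E$, intersect further with the largest subcomplex of $B$ on the side containing $E$. The result is a $P$-invariant convex subcomplex of the subdivision of $B$.

Each point of $E$ can be moved into this subcomplex, within its cube, by changing only the coordinates of hyperplanes disjoint from $E$. So the subcomplex is nonempty, and the hyperplanes of $B$ cutting it are precisely the members of the $d$ families. By convexity, their nesting and crossing relations in it are the same as in $B$. It is therefore $P$-equivariantly isomorphic to $(L_m)^d$. ∎

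## 4. From a framing to a cubulation

Suppose the graph of blocks is framed and its bases are virtually cubulated. Divide all basis vectors by a common integer, so that the coordinates on every flat and the coordinates of every $\varphi_v$ are integer-valued.

For a flat $P$ of $G_v$, the coordinates indexed by $\mathcal B_P\setminus\pm\mathcal B_v$ descend to $P/Z_v$. They define a homomorphism with finite kernel and cokernel. Apply Theorem C to these homomorphisms, with the same $m$ at all vertices, to get cubulations $B_v$ of $Q_v$.

Let $G_v$ act on
$$X_v=B_v\times(L_m)^{\mathcal B_v}$$
through $Q_v$ and $\varphi_v$. This is a cubulation, since $G_v$ embeds with finite index in $Q_v\times\mathbb Z^{\mathcal B_v}$.

On a flat $P$, the map $\varphi_v$ is the coordinate projection onto $Z_v\otimes\mathbb Q$. So $P$ preserves a convex copy of $(L_m)^{\mathcal B_P}$ in $X_v$ and acts on it through its $\mathcal B_P$-coordinates. Signs are absorbed by the reflection of $L_m$.

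For an edge group, this model is the same at both ends. Glue the $X_v$ along cylinders $(L_m)^{\mathcal B_P}\times[0,1]$, following the Bass–Serre tree. The attaching subcomplexes are convex, so the result is a CAT(0) cube complex on which $G$ acts properly and cocompactly [BH, II.11]. This proves one direction of Theorem A(1).

## 5. From a cubulation to a framing

Let $T$ be the Bass–Serre tree. From now on, conjugates of flats are also called flats. The argument follows the strategy of [HP], with (C2) replacing their analysis of planes.

**Proposition 5.1.** *Let $X$ be a cubulation of $G$. Then every base is virtually cubulated, and there is a framing with the following property. If $H\le G_v$ is convex in $X$, then*
$$(H\cap Z_v)\times(H\cap\ker\varphi_v)$$
*has finite index in $H$, and the second factor projects to an aligned subgroup of $Q_v$.*

Here $Q_v$ carries the frame induced by the bases $\mathcal B_P$.

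*Proof.* **The bases $\mathcal B_P$.** Let $P$ be a flat of $G_v$ and $P'\le P$ a finite-index subgroup. By almost malnormality in the bases, the fixed set of $P'$ in $T$ is either $\{v\}$ or the edge with stabilizer $P$. The centralizer of $P'$ therefore lies in $G_v$, and hence in $P$.

By (C2), $P$ has a core $Y=C_1\times\dots\times C_d$ with each $C_i$ a quasi-line. A finite-index subgroup of $P$ preserves the factors and their ends. By properness, its signed translation lengths $\chi_1,\dots,\chi_d$ on the factors extend to a basis of $\operatorname{Hom}(P,\mathbb Q)$.

The convex hull of an orbit in $Y$ of a subgroup $A\le P$ is the product of the hulls of its projections. The $i$-th of these is bounded if $\chi_i(A)=0$, and coarsely all of $C_i$ otherwise. Comparing ranks shows that *$A$ is convex if and only if it is coordinate* for the $\chi_i$.

Let $\mathcal B_P$ consist of one vector of stable translation length $1$ in $X$ on each coordinate line.

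For $g\in G_v\setminus P$, the fibre $Z_v$ has finite index in $P\cap gPg^{-1}$. It is thus convex, hence coordinate. The coordinate lines in $Z_v\otimes\mathbb Q$ are those spanned by convex cyclic subgroups, so they do not depend on $P$. This gives a basis $\mathcal B_v$ contained in $\pm\mathcal B_P$ for all flats $P$ of $G_v$.

**The maps $\varphi_v$.** Fix $b\in\mathcal B_v$ and a positive multiple $z=z_b\in Z_v$ of $b$. Replacing $z$ by a power, assume it preserves the factors of the cores above. Let $\mathcal H(z)$ be the set of halfspaces entered by an oriented axis of $z$. This set is independent of the axis and $G_v$-invariant. It is a finite union of free $\langle z\rangle$-orbits.

Let $G^0\le G_v$ be the finite-index normal subgroup preserving each of these orbits. For $\mathfrak h\in\mathcal H(z)$, define a homomorphism $\psi_{\mathfrak h}:G^0\to\mathbb Z$ by
$$g\mathfrak h=z^{\psi_{\mathfrak h}(g)}\mathfrak h.$$

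For any flat $P$ of $G_v$, we can take the axis inside its core $Y$. The members of $\mathcal H(z)$ then belong to the factor $C_i$ translated by $z$. Their hyperplanes in $C_i$ are compact, since they have trivial stabilizer in the cocompact group $\langle z\rangle$. They separate the two ends of $C_i$.

So for $\mathfrak h,\mathfrak h'\in\mathcal H(z)$ and large $M$ we have $z^M\mathfrak h\subset\mathfrak h'\subset z^{-M}\mathfrak h$. Applying $g^j$ gives
$$2M+j\big(\psi_{\mathfrak h}(g)-\psi_{\mathfrak h'}(g)\big)\ge0\qquad\text{for all }j\in\mathbb Z.$$
Thus all the $\psi_{\mathfrak h}$ coincide. Their common value is invariant under $G_v$-conjugation, so by transfer it extends to a homomorphism $\psi_b:G_v\to\mathbb Q$.

For $p$ in a finite-index subgroup of $P$, the element $z^{-\psi_b(p)}p$ stabilizes a compact hyperplane of $C_i$. Hence $\psi_b|_P=\chi_i/\chi_i(z)$. Therefore
$$\varphi_v(g)=\sum_{b\in\mathcal B_v}\psi_b(g)\,z_b$$
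restricts on each flat to the coordinate projection onto $Z_v\otimes\mathbb Q$. We have obtained a framing.

**The bases $Q_v$.** By (C1), $G_v$ is convex. The group $\ker\varphi_v$ is commensurable with $G_v\cap\bigcap_b\operatorname{Stab}(\mathfrak h_b)$, where $\mathfrak h_b\in\mathcal H(z_b)$. So it is convex, and in particular cubulated. It embeds with finite index in $Q_v$.

**Convex subgroups.** Let $H\le G_v$ be convex, and suppose $\psi_b(H)\neq0$. Choose $g\in H\cap G^0$ with $\psi_b(g)=t\ne0$, and a vertex $x$ on an axis of $z=z_b$.

The elements $g$ and $z^t$ act identically on $\mathcal H(z)$. So every hyperplane separating $x$ from $z^{tj}x$ also separates $x$ from $g^jx$. Thus all the $z^{tj}x$ lie in any core for $H$ containing $x$. By cocompactness and properness, $H$ contains a power of $z_b$.

It follows that $\varphi_v(H\cap Z_v)$ has finite index in $\varphi_v(H)$, which gives the product decomposition. The group $H\cap\ker\varphi_v$ is convex, so it is undistorted and meets each flat in a coordinate subgroup. Its image in $Q_v$ is therefore aligned. ∎

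This completes the proof of Theorem A(1).

## 6. Every cubulation is virtually special

We first need exact control of double cosets under Dehn filling. The shortening argument is modelled on [AGM, GM4]. Alignment lets us distribute the shortening element among several subgroups.

**Lemma 6.1.** *In the setting of (R5), let $H_1,H_2$ be aligned, let $a\in Q$, and let $P$ be peripheral. For all sufficiently divisible $n$,*
$$P\cap H_1aH_2K_n=(P\cap H_1aH_2)\cdot n\Lambda_P .$$

*Proof.* The inclusion $\supset$ is clear. Let $p$ belong to the left side. Among the elements of $K_n$ of the form
$$k=h_1ah_2q^{-1},\qquad h_i\in H_i,\quad q\in p\cdot n\Lambda_P, \tag{2}$$
choose one minimizing $|k|_c$. It suffices to show that $k=1$. Suppose not, and take $Y$ and $\lambda$ from (R5c).

Consider the cosets
$$A_1=H_1,\qquad A_2=h_1aH_2,\qquad A_3=h_1ah_2P.$$
They contain the pairs $\{1,h_1\}$, $\{h_1a,h_1ah_2\}$ and $\{h_1ah_2,k\}$ respectively. Put $S_i=\operatorname{Stab}(A_i)\cap P_Y$. Each $S_i$ is coordinate.

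By (R2), there are $s_i\in S_i$ such that $\pi_Y(k)$ is at bounded distance from $s_3s_2s_1\pi_Y(1)$. So $\lambda s_1s_2s_3$ has bounded coordinates in the basis of $\Lambda_{P_Y}$. These bounds do not depend on $n$, $p$ or $k$.

On a frame line outside the spans of the $S_i$, the coordinate of $\lambda$ is therefore bounded and divisible by $n$. For large $n$ it is zero. Hence
$$\lambda=\lambda_1\lambda_2\lambda_3,$$
where $\lambda_i\in n\Lambda_{P_Y}$ lies in the rational span of $S_i$. By (R1), there are only finitely many possibilities for an infinite $S_i$ up to conjugacy. So $\lambda_i\in S_i$ when $n$ is sufficiently divisible.

Multiply $k$ on the left by $\lambda_3$, then $\lambda_2$, then $\lambda_1$. The first changes $q$ by an element of $n\Lambda_P$; note that $\lambda_3=1$ unless $P_Y=\operatorname{Stab}(A_3)$. The second changes $h_2$ within $H_2$, and the third changes $h_1$ within $H_1$. So $\lambda k$ again has the form (2), contradicting minimality. ∎

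For a cubulation without inversions, call a group element $g$ **bad** if one of the following holds:

- $g\neq1$ and $g$ fixes a point;
- there are distinct edges at a common vertex, with dual hyperplanes $h,h'$, such that $gh=h'$;
- there are such edges for which $h$ does not cross $h'$, but $gh$ crosses $h'$.

A subgroup with no bad elements acts freely with special quotient. The identity is not bad. By cocompactness, the bad elements are the conjugates of the members of a set $\mathcal D$, which is a union of finitely many torsion elements and finitely many double cosets of hyperplane stabilizers.

### Proof of Theorem A(2)

Let $X$ be a cubulation of $G$, and take the framing of Proposition 5.1.

**Step 1: a tree of spaces.** Choose cores $Y_e\subset X_v$ equivariantly for the edge and vertex groups of $T$. Let $\widehat X$ be obtained from the disjoint union of the $X_v$ by attaching the cylinders $Y_e^+=Y_e\times[0,1]$. This is another cubulation of $G$ without inversions.

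For each of finitely many orbit representatives $h$ of hyperplanes of $X$, choose a vertex $v\in T$ and a finite generating set of $\operatorname{Stab}(h)$. Enlarge the cores so that $h$ crosses $X_v$, and also crosses $Y_e$ for each edge $e$ of each path $[v,sv]$, where $s$ is a generator.

The $\operatorname{Stab}(h)$-translates of these paths form a subtree. Along it, the pieces of $h$ lie in a single hyperplane of $\widehat X$, whose stabilizer is therefore $\operatorname{Stab}(h)$. By (C3), it now suffices to prove that $\widehat X$ is virtually special.

Let $X_v^+$ be the union of $X_v$ and its attached cylinders. The stabilizers in $G_v$ of its hyperplanes are edge groups or groups $G_v\cap\operatorname{Stab}(h)$. All are convex in $X$.

Embed $G_v$ with finite index in $A_v\times Q_v$, where $A_v=\varphi_v(G_v)$. By Proposition 5.1, every double coset $D$ of two such stabilizers is a finite union of sets
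$$D'\times D'', \tag{3}$$
where $D'$ is a coset in the abelian group $A_v$ and $D''$ is a double coset of aligned subgroups of $Q_v$. By (R4), these double cosets are separable, and $G_v$ is residually finite. So some finite-index normal subgroup of $G_v$ has no bad elements for $X_v^+$.

**Step 2: compatible fillings.** Let $s$ be a common multiple of the orders of the torsion elements in the flats. For sufficiently divisible $\ell$, the vectors of $\ell\mathcal B_P$ have unique representatives in the torsion-free group $sP$, and those of $\ell\mathcal B_v$ lie in $sZ_v$. Let $\Lambda_P$ and $\Lambda_v$ be the groups they generate. For a flat $P$ of $G_v$,
$$\Lambda_P=\Lambda_v\times(\Lambda_P\cap\ker\varphi_v).$$

Let $K_v$ be the normal subgroup of $G_v$ generated by all the $n\Lambda_P$. Inside $A_v\times Q_v$, it is the product of $n\Lambda_v$ and a filling kernel $K_n$ as in (R5). For sufficiently divisible $n$, the following hold at every vertex.

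- (i) $K_v\cap P=n\Lambda_P$ for every flat $P$ of $G_v$.
- (ii) $G_v/K_v$ is hyperbolic and virtually compact special, and the hyperplane stabilizers of $X_v^+$ have quasiconvex images in it.
- (iii) $K_v$ has no bad elements for $X_v^+$.
- (iv) Let $e$ be an edge at $v$ with group $P$, and let $h,h'$ be hyperplanes of $X_v^+$ crossing $Y_e^+$. If a $K_v$-translate of $h$ equals $h'$, then an $n\Lambda_P$-translate does. If a $K_v$-translate of $h$ crosses $h'$, then an $n\Lambda_P$-translate crosses $h'$ inside $Y_e^+$.

Items (i) and (ii) follow from (R5) and Proposition 5.1. Item (iii) follows from Step 1.

For (iv), take $h_0$ and $h'$ from a finite set of $P$-orbit representatives, and write $h=ph_0$ with $p\in P$. Let $D$ be either $\{g\in G_v:gh_0=h'\}$ or $\{g\in G_v:gh_0\text{ crosses }h'\}$. It is a finite union of double cosets of hyperplane stabilizers, hence of sets (3). Applying Lemma 6.1 to the factors $D''$ gives
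$$P\cap DK_v=(P\cap D)\cdot n\Lambda_P .$$
The hypothesis of (iv) says that $p$ lies in the left side, so the required translate exists. Finally, two crossing hyperplanes that both cross the convex subcomplex $Y_e^+$ cross inside it.

**Step 3: the global kernel has no bad elements.** Let $K$ be the normal subgroup of $G$ generated by the $K_v$. By (i), $\overline G=G/K$ is the fundamental group of a graph of groups with vertex groups $G_v/K_v$ and *finite* edge groups $P/n\Lambda_P$. In particular, $K\cap G_v=K_v$, and $\overline T=K\backslash T$ is a tree. Every torsion element of $G$ lies in a vertex group, so $K$ acts freely by (iii).

A hyperplane of $K\backslash\widehat X$ is assembled from hyperplanes of the spaces $K_v\backslash X_v^+$. Two of these, over adjacent vertices of $\overline T$, are joined when they come from the same hyperplane of $n\Lambda_P\backslash Y_e^+$.

By the first part of (iv), distinct hyperplanes of an edge space remain distinct in the adjacent vertex spaces. Since $\overline T$ is a tree, each hyperplane of $K\backslash\widehat X$ is supported on a subtree and has exactly one piece over each vertex of that subtree.

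The common support of two hyperplanes is also a subtree, if it is nonempty. By the second part of (iv), if their pieces cross over one of its vertices, they cross over all of its vertices.

Every square of $\widehat X$, and the star of every vertex, lies in some $X_v^+$. So a bad element of $K$ for $\widehat X$ would give a bad element of some $K_v$ for $X_v^+$. This contradicts (iii).

**Step 4: a finite quotient.** By (ii) and Wise's hierarchy theorem [W, Theorem 13.3], $\overline G$ is hyperbolic and virtually compact special.

The image in $\overline G$ of a hyperplane stabilizer of $\widehat X$ acts cocompactly on the support of the corresponding hyperplane. There is only one piece over each vertex, so the vertex groups of this action are the quasiconvex subgroups in (ii). As the edge groups are finite, this image is quasiconvex in $\overline G$.

Double cosets of quasiconvex subgroups of $\overline G$ are separable, by (R4) with no peripheral subgroups. So the image of $\mathcal D$ is separable, and by Step 3 it omits the identity. Choose a finite-index normal subgroup of $\overline G$ disjoint from this image. Its preimage in $G$ has no bad elements. Hence $\widehat X$, and therefore $X$, is virtually special. ∎

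## 7. The charge criterion and the corollary

### Proof of Theorem A(3)

Suppose the graph of blocks is chargeless. For an edge group $P$ with ends $v,w$,
$$P\otimes\mathbb Q=(Z_v\otimes\mathbb Q)\oplus(Z_w\otimes\mathbb Q)\oplus(\ker\varphi_v\cap\ker\varphi_w),$$
where the kernels are taken in $P\otimes\mathbb Q$. Choose any bases $\mathcal B_v$, and complete $\mathcal B_v\cup\mathcal B_w$ by a basis of the last summand. For an unused flat, complete $\mathcal B_v$ by a basis of the kernel of $\varphi_v$. This is a framing.

If the bases $Q_v$ are virtually cubulated, parts (1) and (2) now show that $G$ is cubulated and virtually compact special. Each of these properties implies that $G$ is virtually cubulated.

Conversely, let $G'\le G$ be a cubulated subgroup of finite index. Its action on $T$ makes it the fundamental group of an irreducible graph of blocks, with vertex groups $G_v'=G'\cap G_v$ and fibres $G'\cap Z_v$. By part (1), every $Q_v$ is virtually cubulated and $G'$ has a framing, with maps $\varphi_v'$.

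By irreducibility, adjacent fibres use disjoint sets of frame lines. So $\varphi_v'$ kills $G'\cap Z_w$ for every neighbour $w$ of $v$ in $T$.

Let $\varphi_v$ be the transfer of $\varphi_v'$ to $G_v$, divided by $[G_v:G_v']$. The transfer evaluated on $g$ has the form
$$\sum_i\varphi_v'(t_ig^{n_i}t_i^{-1}),\qquad t_i\in G_v,\quad\sum_i n_i=[G_v:G_v'].$$
Hence $\varphi_v$ is the identity on $Z_v$ and kills every adjacent fibre. So the graph of blocks is chargeless. ∎

### Proof of Corollary B

**Part (2).** Each Seifert piece that is a twisted $I$-bundle over a Klein bottle, or has nonorientable base, has a double cover that removes this feature and is trivial over the boundary tori. Take the trivial double cover of each other piece, glue, and absorb the pieces $T^2\times I$. After this cover, if it is needed, all Seifert pieces have orientable hyperbolic base orbifolds.

A Seifert piece is then a block with $Z_v=\mathbb Z$ and virtually free base. By hyperbolization, any other piece has fundamental group hyperbolic relative to its boundary tori, so it is a block with $Z_v=1$. That group is virtually compact special [W]; see [AFW] for non-toroidal boundary. Adjacent Seifert fibres have different slopes, so Theorem A(3) applies.

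It remains to compare the notions of charge. Consider a Seifert piece with fibre $z$ and suitably oriented boundary sections $s_1,\dots,s_k$. The only relation among these classes in rational homology is $\sum s_i=ez$, for some $e\in\mathbb Q$.

An adjacent Seifert fibre $z_i=a_is_i+b_iz$, where $a_i\neq0$, forces $\varphi_v(s_i)=-(b_i/a_i)z$. If some boundary torus has no adjacent Seifert piece, these conditions can always be met. Otherwise the piece is *interior*, and they can be met exactly when
$$e+\sum_i b_i/a_i=0.$$
This holds exactly when $\sum n_i[z_i]=0$ in the integral homology of the piece for some nonzero integers $n_i$. That is the definition of chargeless in [HP, T].

**Part (1).** By Scott's core theorem and decomposition along spheres and discs, the group is virtually a free product of a free group and groups $\pi_1M_i$. Here each $M_i$ is compact, orientable and aspherical, with empty or incompressible boundary. The free product is hyperbolic relative to the $\pi_1M_i$, so by [R, Theorem 1.2] it suffices to treat each $\pi_1M_i$.

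Nil and Sol manifold groups have no cubulations. Virtually abelian groups are covered by (C3), and hyperbolic manifolds by [Ag, R]. A Seifert manifold group with hyperbolic base is virtually a single block: take as flat the preimage of a maximal cyclic subgroup of the base surface group. The remaining groups are virtually fundamental groups of graphs of blocks, by the proof of part (2). Theorem A(2) covers these last two cases.

**Part (3).** The piece $N_v\times T^{k_v}$ gives a block with fibre $\mathbb Z^{k_v}$ and base $\pi_1N_v$, whose flats are the boundary subgroups. If $\dim N_v\le3$, the base is free or is virtually compact special by [W]. Since $M$ is aspherical, a cubulation of $\pi_1M$ gives a compact nonpositively curved cube complex homotopy equivalent to $M$.

**Part (4).** In an admissible graph of groups, each vertex group has centre $\mathbb Z$ with nonelementary hyperbolic quotient. The edge groups are copies of $\mathbb Z^2$, virtually generated by the two adjacent centres. Their images in each quotient form an almost malnormal family of two-ended subgroups, which is a peripheral structure. So this is an irreducible graph of blocks, and Theorem A(3) applies. ∎
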